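# Co-moving second response theory: Pole-free propagation of quantum superpositions with size-extensive error bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Second response (SR) theory propagates superpositions of ground and excited states with connected coupled-cluster expressions. We show that, at every truncation rank, its error can be arbitrarily large for arbitrarily weak interactions. We then replace its mixed response vector by a time-dependent exponential de-excitation. The resulting formula for observables has no resonant denominators and needs no sum over states. It is exact at full rank and remains separable over independently driven fragments at every rank. For gapped, weakly interacting systems, and times up to a fixed fraction of the inverse interaction strength, we prove that the error decreases geometrically with the rank. The constants do not depend on system size. In particular, the change that an excitation causes in an extensive observable has a size-independent error bound, even when the excitation is delocalized. For single excitations and one-body observables, the error at rank $n$ is of order $\lfloor 3n/2\rfloor$ in the interaction. A singles-and-doubles version satisfies the third-order bound at sixth-power cost.

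## 1. Introduction

Ultrafast spectroscopy, exciton transport and quantum control involve electrons prepared in a coherent superposition and then driven by a field. In a large system the signal of such a superposition sits on an extensive background, and the field also excites regions far from the initial excitation. A predictive method must control the errors of the signal and of the background separately.

Coupled cluster (CC) theory is a natural starting point, because its equations are connected and its time-dependent (TD) form is well developed [1]. Its two usual routes to excited states have complementary defects. Equation-of-motion (EOM) theory [2] gives transition moments that are not size-intensive [3], and its TD version scales incorrectly when many subsystems are driven [4]. Response theory [5] is size-intensive, but its excited-state matrix elements have unphysical poles [6]. Nanda, Krylov and Gauss describe the same trade-off for polarizabilities [7].

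For static properties, separable alternatives include intermediate-state representations [8, 9], a Hermitian form of CC response theory [10], and the removal of disconnected EOM terms [11]. Closest to our construction are Arponen's double similarity transformation [12] and its use for excited states by Datta, Mukhopadhyay and Mukherjee [13].

Mosquera introduced SR theory to propagate excited states [14], and obtained a compact formula for general superpositions [15]. A multireference extension, with normalization factors that resymmetrize the matrix elements, reproduces exact model results [16]. A unitary version gives real observables, although its commutator series does not terminate and its size-extensivity requires further analysis [17].

To our knowledge, no truncation error bound is available for these theories. The CC error estimates surveyed in [18] concern stationary problems. Expansions that converge uniformly in system size are known for ground states and quasiparticles of weakly coupled spins [19, 20]. Dynamical bounds for weakly interacting fermions have been proved for a different method, Majorana propagation, in the Frobenius norm [21].

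In this work we formulate *co-moving second response* (CSR) theory, in which the superposition evolves linearly in a frame that follows both the ket and the bra of the driven ground state. We prove its exactness and separability, exhibit a model on which truncated SR theory diverges, and derive size-extensive error bounds. We then give a version with the cost scaling of CC singles and doubles (CCSD). All results are analytical.

## 2. Theory

### 2.1. Motivation

We use atomic units, $K$ spin orbitals and a fixed electron number. The Hamiltonian $H(t)=H_0+V(t)$ is piecewise continuous in time, and $A^{\rm H}(t)$ is the Heisenberg operator of a number-conserving operator $A$. The reference determinant is $|0\rangle$, its excitation operators are $\tau_\mu$, and $\langle\cdot\rangle_0=\langle0|\cdot|0\rangle$. The normalized ground state $\Psi_0\propto e^T|0\rangle$ is assumed nondegenerate.

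The vectors $\Psi_0$ and $\tau_\mu\Psi_0$ form a basis. Every initial state can therefore be written as

$$
\Psi(0)=S\Psi_0+\Psi_{\rm E},\qquad
\Psi_{\rm E}=\big(B-\langle\Psi_0|B|\Psi_0\rangle\big)\Psi_0,\qquad
B=\sum_\mu c_\mu\tau_\mu . \tag{1}
$$

We define

$$
\begin{aligned}
&A_{00}=\langle\Psi_0|A^{\rm H}|\Psi_0\rangle,\qquad
A_{0\rm E}=\langle\Psi_0|A^{\rm H}|\Psi_{\rm E}\rangle,\qquad
A_{{\rm E}0}=\langle\Psi_{\rm E}|A^{\rm H}|\Psi_0\rangle,\\
&A_{\rm EE}=\langle\Psi_{\rm E}|A^{\rm H}-A_{00}|\Psi_{\rm E}\rangle,\qquad
\mathcal N=\langle\Psi_{\rm E}|\Psi_{\rm E}\rangle,
\end{aligned}\tag{2}
$$

so that

$$
\langle A\rangle(t)=A_{00}+\frac{S^*A_{0\rm E}+SA_{{\rm E}0}+A_{\rm EE}}{|S|^2+\mathcal N}. \tag{3}
$$

For an extensive observable and one delocalized excitation, the natural sizes of $A_{00}$, $A_{0\rm E}$ and $A_{\rm EE}$ are $K$, $\sqrt K$ and $1$. We seek an approximation whose errors respect these three scales.

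Let $x(t)$ be the TD cluster operator started at $T$, and let $\bar O=e^{-x}Oe^x$. The SR formula [15] is

$$
\langle A\rangle_{\rm sr}=\langle\lambda_{\rm l}[\bar A,x_{\rm r}]+\lambda_{\rm l,r}\bar A\rangle_0 . \tag{4}
$$

Denote the EOM excitation energies and eigenvectors by $\Omega_N$, $X^N$ and $\Lambda^N$, and the ground-state multiplier operator by $\Lambda$. For $S=0$, $V=0$ and $B=\sum_NC_NX^N$, the SR vectors are

$$
x_{\rm r}=\sum_NC_Ne^{-i\Omega_Nt}X^N,\quad
\lambda_{\rm l}=\sum_NC_N^*e^{i\Omega_Nt}\Lambda^N,\quad
\lambda_{\rm l,r}=1+\Lambda+\sum_Qy_Q\Lambda^Q .
$$

With $w_{MNQ}=\langle\Lambda^M[[\bar H_0,X^Q],X^N]\rangle_0$, the last coefficients obey

$$
\begin{aligned}
-i\partial_ty_Q&=\Omega_Qy_Q+\sum_{M,N}C_M^*C_N\,w_{MNQ}\,e^{i(\Omega_M-\Omega_N)t},\\
y_Q(0)&=\sum_{M,N}\frac{C_M^*C_N\,w_{MNQ}}{\Omega_M-\Omega_N-\Omega_Q}.
\end{aligned}\tag{5}
$$

At full rank the denominator is harmless. If $R^N$ is $X^N$ plus its reference component, expanding the commutators gives $w_{MNQ}=(\Omega_M-\Omega_N-\Omega_Q)\langle\Lambda^MR^QR^N\rangle_0$. The tests in [15] use a complete excitation space. After truncation, $X^QX^N$ can leave the retained space and the cancellation fails. We therefore construct a theory without $\lambda_{\rm l,r}$.

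### 2.2. Co-moving second response theory

Let $b_p^\dagger$ create a particle in a virtual orbital or a hole in an occupied one, so that $b_p|0\rangle=0$. For a set $I$ of orbitals, let $b_I^\dagger$ be the ordered product of these operators and $b_I$ its adjoint. Every number-conserving operator has a unique expansion in even monomials,

$$
O=\sum_{I,J}O_{IJ}\,b_I^\dagger b_J=\langle O\rangle_0+[O]_++[O]_-+[O]_\times . \tag{6}
$$

Here $[O]_+$ contains the pure excitations, $[O]_-$ the pure de-excitations, and $[O]_\times$ the terms with both $I$ and $J$ nonempty. We put $O^\circ=[O]_-+[O]_\times$. The rank of $b_I^\dagger$ or $b_I$ is $|I|/2$. A superscript $(n)$ retains ranks up to $n$, and $P$ projects on the determinants of ranks $1,\dots,n$.

We propagate an excitation operator $x$ and a de-excitation operator $\sigma$, both of rank at most $n$:

$$
i\partial_tx=[\bar H]_+^{(n)},\qquad
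-i\partial_t\sigma=[G]_-^{(n)},\qquad
G=e^\sigma\bar H^\circ e^{-\sigma}. \tag{7}
$$

Their initial values are the stationary solutions for $H_0$. The first equation is standard TD CC. Unlike in extended CC theory [12], it does not involve $\sigma$. Also, *all* pure excitations of $\bar H$, including those above rank $n$, are removed before the second transformation. Consequently $G|0\rangle=0$ at every truncation.

Define $\tilde O=e^\sigma\bar Oe^{-\sigma}$ and $\mathcal M=[G]_\times$. Two vectors carry the superposition:

$$
\begin{aligned}
i\partial_t|r\rangle&=P\mathcal M|r\rangle, & |r(0)\rangle&=P\tilde B|0\rangle,\\
-i\partial_t\langle l|&=\langle l|\mathcal MP, & \langle l(0)|&=\langle0|\widetilde{B^\dagger}P .
\end{aligned}\tag{8}
$$

The CSR observable is equation (3) evaluated with

$$
\begin{aligned}
&A_{00}^{(n)}=\langle\tilde A\rangle_0,\qquad
A_{0\rm E}^{(n)}=\langle0|\tilde A|r\rangle,\qquad
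A_{{\rm E}0}^{(n)}=\langle l|\tilde A|0\rangle,\\
&A_{\rm EE}^{(n)}=\langle l|\tilde A-\langle\tilde A\rangle_0|r\rangle,\qquad
\mathcal N^{(n)}=\langle l|r\rangle .
\end{aligned}\tag{9}
$$

As in SR theory, three vectors are propagated in addition to $x$. The overlap $\mathcal N^{(n)}$ is conserved, and no excited eigenvectors are needed. Each commutator with $x$ removes an annihilator, and each commutator with $\sigma$ removes a creator. All expansions thus terminate, and for few-body operators the cost at fixed $n$ is polynomial in $K$.

### 2.3. Exact limit and separability

We first show that (9) equals (2) at full rank, for as long as the amplitudes exist. Put $\Gamma=e^xe^{-\sigma}$ and $E=\langle\bar H\rangle_0$. Equation (7) gives

$$
\Gamma^{-1}H\Gamma-i\Gamma^{-1}\partial_t\Gamma
=e^\sigma(\bar H-i\partial_tx)e^{-\sigma}+i\partial_t\sigma
=E+\mathcal M . \tag{10}
$$

If $U_{\mathcal M}$ is the propagator of $\mathcal M$, then

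$$
A^{\rm H}=\Gamma(0)\,U_{\mathcal M}^{-1}\tilde A\,U_{\mathcal M}\,\Gamma(0)^{-1}.
$$

Since $\mathcal M$ annihilates $|0\rangle$ and $\langle0|$, its propagator leaves both fixed. The stationary form of (10) shows that $\Gamma(0)|0\rangle$ and $\langle0|\Gamma(0)^{-1}$ are right and left ground states with unit overlap. Hence

$$
\Gamma(0)|0\rangle\langle0|\Gamma(0)^{-1}=|\Psi_0\rangle\langle\Psi_0|,\qquad
\Gamma(0)P\,\Gamma(0)^{-1}=1-|\Psi_0\rangle\langle\Psi_0| .
$$

Substituting these identities in (2) gives (9).

Now let $H(t)=\sum_fH_f(t)$, $A=\sum_fA_f$ and $B=\sum_fB_f$, where the fragments $f$ occupy disjoint orbital sets and are driven arbitrarily. At any $n$, operators on different fragments commute and the projections in (7) are linear. Therefore $x=\sum_fx_f$ and $\sigma=\sum_f\sigma_f$ solve (7), with $\mathcal M=\sum_f\mathcal M_f$.

Each $\mathcal M_f$ annihilates its fragment reference from both sides. It follows that $r=\sum_fr_f$ and $l=\sum_fl_f$, where $r_f$ and $l_f$ are excited only on fragment $f$. The element $\langle l_f|\tilde A_{f'}-\langle\tilde A_{f'}\rangle_0|r_{f''}\rangle$ vanishes unless $f=f'=f''$, and the other cross terms in (9) vanish likewise. All five quantities in (9) are thus sums of their fragment values, as they are in the exact theory.

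## 3. Unperturbed non-stationary states

For $V=0$ the operators $x$, $\sigma$, $\mathcal M$ and $\tilde A$ are constant. Suppose $P\mathcal MP$ is diagonalizable, with eigenvalues $\omega_N$ and biorthonormal eigenvectors $r^N$, $l^N$. Then

$$
\langle l|\tilde A|r\rangle=\sum_{M,N}\langle l(0)|r^M\rangle\,\langle l^M|\tilde A|r^N\rangle\,\langle l^N|r(0)\rangle\,e^{i(\omega_M-\omega_N)t}. \tag{11}
$$

A coincidence $\omega_M=\omega_N+\omega_Q$ produces neither a pole nor a secular term. One may also start (8) directly from a pair $r^N,l^N$ with $S=0$, and every observable is then constant.

Truncated SR theory inherits the response-theory poles of [6]. The following model shows that they occur at every rank $n$, even for a singly excited initial state and a one-body observable.

Take an occupied orbital $o$ and virtual orbitals $u_1,\dots,u_n,v_1,\dots,v_n$. Add $n$ disjoint occupied–virtual pairs, with single excitation operators $\tau_1,\dots,\tau_n$. For $e_p>0$ and small real $g\neq0$, let

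$$
H_0=\sum_pe_pb_p^\dagger b_p+g\Big[\sum_{k=1}^{n-1}\big(b_{u_{k+1}}^\dagger b_{u_k}+b_{v_{k+1}}^\dagger b_{v_k}\big)\tau_k+b_{v_n}^\dagger b_{u_n}\tau_n+{\rm H.c.}\Big]. \tag{12}
$$

This is a two-body Hamiltonian with ground state $|0\rangle$, so $T=\Lambda=0$. Define

$$
|u,k\rangle=\tau_1\cdots\tau_{k-1}b_{u_k}^\dagger b_o^\dagger|0\rangle,\qquad k=1,\dots,n,
$$

and define $|v,k\rangle$ in the same way. The only coupling out of these two chains takes $|u,n\rangle$ to $\tau_n|v,n\rangle$, which has rank $n+1$.

Each chain is therefore a tridiagonal block of the truncated Jacobian, with off-diagonal entries $g$. Such a block has simple eigenvalues, and its eigenvectors have nonzero first and last components. We call the real normalized eigenvectors $u^M$ and $v^N$. The state $\tau_n|0\rangle$ is another eigenvector, labeled $Q$. Its energy $\omega$ can be varied without changing either block.

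Choose

$$
\Psi(0)=\frac{|u,1\rangle+|v,1\rangle}{\sqrt2},\qquad A=\tau_n+\tau_n^\dagger .
$$

Since $A$ commutes with $x_{\rm r}$ and $A|0\rangle=\tau_n|0\rangle$, equation (4) reduces to $y_Q(t)$. For chain states $M$ and $N$ we have $\langle0|\Lambda^M\tau_n=0$, so $w_{MNQ}=\langle\Lambda^MH_0\tau_nX^N\rangle_0$. This equals $g\,u_n^Mv_n^N$ if $M$ is in the $u$ chain and $N$ in the $v$ chain, and it vanishes otherwise. Thus

$$
\langle A\rangle_{\rm sr}(0)=\frac g2\sum_{M,N}\frac{u_1^Mu_n^M\,v_1^Nv_n^N}{\Omega_M-\Omega_N-\omega}. \tag{13}
$$

The exact value is zero. Place the $u$ levels high enough that $\omega_*=\max_M\Omega_M-\min_N\Omega_N$ is positive. As $\omega$ decreases to $\omega_*$, exactly one term of (13) diverges, however small $g$ is.

A different initial value of $\lambda_{\rm l,r}$ does not remove the resonance. At $\omega=\omega_*$, every solution $y_Q$ of the differential equation in (5) grows linearly in time, whereas the exact average is bounded by one.

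In CSR theory this model has $x=\sigma=0$, and $r$ evolves unitarily within the chains. The result is exact at $t=0$ and bounded at all times. The estimate of the next section applies to it uniformly across the resonance.

## 4. Truncation error

### 4.1. Size-extensive bounds

We use local coefficient norms of the type introduced by Kirkwood and Thomas [19, 20]:

$$
|O|_{\alpha,\beta}=\sum_{I,J}|O_{IJ}|\alpha^{|I|}\beta^{|J|},\qquad
\|O\|_{\alpha,\beta}^{(p)}=\sum_{I\cup J\ni p}|O_{IJ}|\alpha^{|I|}\beta^{|J|},
$$

with $\|O\|_{\alpha,\beta}=\max_p\|O\|_{\alpha,\beta}^{(p)}$ and $0^0=1$. Pure excitations, pure de-excitations and the vectors they generate need only one subscript. We abbreviate $|A|=|A|_{3,3}$ and $\|A\|=\|A\|_{3,3}$. For a sum of local terms, $|A|=O(K)$ and $\|A\|=O(1)$.

Suppose that, up to constants,

$$
H_0=F+W_0,\qquad H(s)=F+W(s),\qquad F=\sum_pe_pb_p^\dagger b_p,\qquad e_p\ge\Delta>0 .
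$$

Here $W_0$ and $W(s)$ are at most two-body, with $\|W_0\|_{1,1}\le\epsilon$ and $\|W(s)\|_{1,1}\le\epsilon$ for $0\le s\le t$. The number $\epsilon>0$ bounds the interaction and the field *per orbital*, so the field may act on the whole system. Set

$$
\rho=3\cdot12^4\,\epsilon\,\max(t,1/\Delta). \tag{14}
$$

To measure the initial state, split $B$ into *layers*. A layer $\ell$ is a set of configurations of one rank $j_\ell$, no two of which share an orbital. Such a splitting always exists, because one configuration is a layer. For any integer $m$ with $1\le m\le n$, define

$$
\kappa=\sum_\ell9^{j_\ell}\rho^{-(j_\ell-m)_+}\Big(\sum_{\mu\in\ell}|c_\mu|^2\Big)^{1/2}, \tag{15}
$$

where $(j)_+=\max(j,0)$. If $B$ has rank at most $m$, the powers of $\rho$ are absent. An exciton with one single excitation per unit cell and $\sum_\mu|c_\mu|^2=1$ has $\kappa=9$, however far it is delocalized.

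Finally, let $A$ be at most $a$-body, and put

$$
\nu=\min\Big\{\Big\lceil\frac{3n+1-m-a}{2}\Big\rceil,\ 2(n+1-m)-a\Big\}. \tag{16}
$$

Our main result is the following. *If $\rho<1$, equations (7) and (8) have a solution on $[0,t]$ at every rank $n$, starting from the stationary amplitudes that vanish analytically with the interaction. For every system size $K$,*

$$
\begin{aligned}
|A_{00}^{(n)}-A_{00}|&\le2\,|A|\,\rho^\nu,\\
|A_{0\rm E}^{(n)}-A_{0\rm E}|,\ \ |A_{{\rm E}0}^{(n)}-A_{{\rm E}0}|&\le6\,\kappa\sqrt{|A|\,\|A\|}\;\rho^\nu,\\
|A_{\rm EE}^{(n)}-A_{\rm EE}|&\le28\,\kappa^2\|A\|\,\rho^\nu,\\
|\mathcal N^{(n)}-\mathcal N|&\le8\,\kappa^2\rho^\nu .
\end{aligned}\tag{17}
$$

The first three bounds have the scales $K$, $\sqrt K$ and $1$ sought in section 2.1. Nothing is assumed about spacings or resonances among the excited states. For $m=a=1$ the exponent is $\nu=\lfloor3n/2\rfloor$.

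To prove (17), we multiply $W_0$ and $W(s)$ by a complex number $z$. We also multiply each layer of $B$ and of $B^\dagger$ by $z^{(j_\ell-m)_+}$. The physical problem is $z=1$. We bound the quantities (9) on the disc $|z|<1/\rho$, uniformly in $n$ and $K$, and then show that their errors vanish to order $\nu$ at $z=0$. Throughout,

$$
\theta=12^4\epsilon/\rho,\qquad\text{so that}\qquad\theta\le\Delta/3,\qquad\theta t\le1/3 .
$$

### 4.2. Similarity transformations

Let $y$ be a pure excitation operator, and define $D_\alpha^{(p)}(y)=\sum_{I\ni p}|I|\,|y_I|\,\alpha^{|I|}$. For $\alpha\ge1$, $\beta\ge0$ and $\gamma\ge\beta+(1+\|y\|_\alpha)/\alpha$, we claim that

$$
|e^{-y}Oe^y|_{\alpha,\beta}\le|O|_{\alpha,\gamma},\qquad
\|e^{-y}Oe^y\|_{\alpha,\beta}^{(p)}\le\|O\|_{\alpha,\gamma}\big[1+D_\alpha^{(p)}(y)\big]. \tag{18}
$$

The transformation fixes the creators and replaces each $b_{p'}$ by $b_{p'}+\xi_{p'}$. Here $\xi_{p'}=[b_{p'},y]$ contains only creators, and $|\xi_{p'}|_\alpha\le\|y\|_\alpha/\alpha$.

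In the norm $|\cdot|_{\alpha,\beta}$, left multiplication by a creator costs at most a factor $\alpha$. Left multiplication by an annihilator costs at most $\beta+1/\alpha$, where the second term accounts for its one possible contraction. Each factor $b_{p'}+\xi_{p'}$ therefore costs at most $\gamma$. This proves the first inequality.

For the second, an output monomial can contain $p$ in two ways. Either $p$ occurs in the original monomial of $O$, which contributes at most $\|O\|_{\alpha,\gamma}$, or it occurs in some factor $\xi_{p'}$. Let $\xi_{p'}^{(p)}$ be the part of that factor containing $p$. The second case contributes at most

$$
\sum_{p'}|\xi_{p'}^{(p)}|_\alpha\sum_{I,\,J\ni p'}|O_{IJ}|\alpha^{|I|}\gamma^{|J|-1}
\le\frac{D_\alpha^{(p)}(y)}{\alpha\gamma}\,\|O\|_{\alpha,\gamma}.
$$

Since $\alpha\gamma\ge1$, equation (18) follows.

Taking adjoints gives the same estimates for $e^\sigma Oe^{-\sigma}$, with the two weights exchanged. We also note that $D_\alpha^{(p)}(y)\le\frac12\|y\|_{2\alpha}$, because $k\le2^{k-1}$.

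### 4.3. Ground-state amplitudes

Write $e_I=\sum_{p\in I}e_p$. Since $\bar F^\circ=F$, the equations for $x$ and for $\sigma^\dagger$ both have the form

$$
i\partial_sy_I=e_Iy_I+(e^{-y}Ze^y)_{I\emptyset},\qquad0<|I|\le2n. \tag{19}
$$

For $x$ we have $Z=zW$. For $\sigma^\dagger$ we have $Z=(z\bar W^\circ)^\dagger$, and analyticity below refers to $z^*$.

Suppose $Z$ is analytic on the disc, vanishes at the origin, and satisfies $\|Z\|_{\alpha_0,1}\le\theta$ for some $\alpha_0\ge4$. If $2\le\alpha\le\alpha_0$ and $\|y\|_\alpha\le1$, then (18) with $\beta=0$ and $\gamma=1$ gives

$$
\sum_{I\ni p}\big|(e^{-y}Ze^y)_{I\emptyset}\big|\,\alpha^{|I|}\le\theta\big[1+D_\alpha^{(p)}(y)\big]. \tag{20}
$$

For the stationary problem, iterate $y_I\mapsto-(e^{-y}Ze^y)_{I\emptyset}/e_I$ from $y=0$. Because $e_I\ge\Delta|I|$ and $\theta/\Delta\le1/3$, equation (20) shows that the condition $\max_pD_{\alpha_0}^{(p)}(y)\le1/2$ is preserved. The iterates are thus analytic and uniformly bounded. Iterates $k$ and $k+1$ differ by $O(|z|^{k+1})$, so the Schwarz lemma gives convergence to an analytic solution on the disc.

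For the propagation we let the weight decrease in time, as in abstract Cauchy–Kovalevskaya arguments [22]. Put $\alpha(s)=\alpha_0e^{-\theta s}\ge\alpha_0/2$. The real number $e_I$ does not change $|y_I|$. While $\|y\|_{\alpha(s)}\le1$, we therefore have, for almost every $s$,

$$
\frac{d}{ds}\|y\|_{\alpha(s)}^{(p)}\le-\theta D_{\alpha(s)}^{(p)}(y)+\theta\big[1+D_{\alpha(s)}^{(p)}(y)\big]=\theta .
$$

The norm starts at no more than $1/2$, so it stays below or at $5/6$. Equation (19) is a finite system of polynomial differential equations. Its solution therefore continues to time $t$, is analytic in the parameter, and obeys $\|y\|_{\alpha_0/2}\le1$.

For $x$ we may take $\alpha_0=12$, since $W$ is at most quartic. Then $\|x\|_6\le1$, and (18) gives

$$
|\bar O|_{3,\beta}\le|O|_{3,\beta+1},\qquad\|\bar O\|_{3,\beta}\le\tfrac32\|O\|_{3,\beta+1}.
$$

In particular, $\|z\bar W\|_{3,8}\le\frac32\,9^4\epsilon/\rho<\theta/2$. We may thus take $\alpha_0=8$ for $\sigma^\dagger$, which gives $\|\sigma\|_4\le1$.

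Write $\mathcal M=F+\mathcal M'$, where $\mathcal M'=[e^\sigma z\bar W^\circ e^{-\sigma}]_\times$. One more use of (18) yields

$$
|\tilde O|_{2,2}\le|O|_{3,3},\qquad
\|\tilde O\|_{2,2}\le\tfrac94\|O\|_{3,3},\qquad
\|\mathcal M'\|_{2,2}\le\theta . \tag{21}
$$

A term $b_I^\dagger b_J$ of $\mathcal M'$ acts on $b_L^\dagger|0\rangle$ only if $\emptyset\ne J\subseteq L$. The terms that act therefore satisfy

$$
\sum_{I,\,J\subseteq L}|\mathcal M'_{IJ}|\,2^{|I|}\le\theta|L|. \tag{22}
$$

This also identifies the stationary root. At full rank and $z=1$, column $L$ of the stationary $\mathcal M'$ has absolute sum at most $\theta|L|\le e_L/3$. By Gershgorin's theorem, every eigenvalue of $\mathcal M$ in the excited block has positive real part. By (10), our root is the nondegenerate ground state, so section 2.3 applies to it.

### 4.4. Excited-state vectors and observables

Put $\eta(s)=2e^{-\theta s}\ge\sqrt2$. By (22), the interaction increases $|r|_\eta$ at a rate of at most $\theta\sum_L|L|\,|r_L|\,\eta^{|L|}$. The decrease of the weight cancels this amount, so $|r|_{\eta(s)}$ does not increase.

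The same cancellation holds in $\|r\|_\eta^{(p)}$ for contributions with $p\in L$. In the remaining contributions $p$ is created by $\mathcal M'$. Since $J\neq\emptyset$, they total at most

$$
\sum_{I\ni p,\,J}|\mathcal M'_{IJ}|\,2^{|I|}\sum_{L\supseteq J}|r_L|\,\eta^{|L|}\le\theta\|r\|_\eta .
$$

With Grönwall's inequality we obtain

$$
|r(t)|_{\sqrt2}\le|r(0)|_2,\qquad\|r(t)\|_1\le e^{1/3}\|r(0)\|_2 .
$$

The same estimates hold for $l$, because every term of $\mathcal M'$ also contains a creator. This is where the second similarity transformation is essential.

Let $r_\mu$ and $l_\mu$ be the solutions for $B=\tau_\mu$, with $\mu$ in a layer of rank $j$. We have $|\tau_\mu|_{3,3}=9^j$. Configurations in a layer are disjoint, so also $\|\sum_\mu\zeta_\mu\tau_\mu\|_{3,3}=9^j$ for any phases $\zeta_\mu$. By (21) and linearity,

$$
|r_\mu(t)|_{\sqrt2}\le9^j,\qquad\Big\|\sum_\mu\zeta_\mu r_\mu(t)\Big\|_1\le4\cdot9^j, \tag{23}
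$$

and likewise for $l_\mu$.

Next, let $O$ have no constant term, and consider $\langle l|Ob_L^\dagger|0\rangle$ with $L\ne\emptyset$. The terms of $O$ that contain an annihilator contribute at most $|L|\,\|O\|_{1,1}\|l\|_1$, as in (22). The pure excitations select distinct components of $l$, all containing a fixed orbital of $L$. They contribute at most $\|O\|_{1,1}\|l\|_1$. Since $1+|L|\le\frac32\,2^{|L|/2}$ for even $|L|$,

$$
|\langle l|O|r\rangle|\le\tfrac32\,\|O\|_{1,1}\,\|l\|_1\,|r|_{\sqrt2}. \tag{24}
$$

The inequality also holds with the roles of $l$ and $r$ exchanged.

For two layers of ranks $j$ and $j'$, form the matrix $\langle l_\mu|\tilde A-\langle\tilde A\rangle_0|r_{\mu'}\rangle$. Choose the phases in (23) to align the entries of a given row or column. Equations (21), (23) and (24) then bound every absolute row sum and column sum by $14\cdot9^{j+j'}\|A\|$. By the Schur test, this number bounds the spectral norm. The same argument, with $|\langle l|r\rangle|\le\|l\|_1|r|_1$, bounds the overlap matrix by $4\cdot9^{j+j'}$.

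The numbers $\langle0|\tilde A|r_\mu\rangle$ have maximum modulus at most $\frac94\,9^j\|A\|$ and absolute sum at most $4\cdot9^j|A|$. Their Euclidean norm is thus at most $3\cdot9^j\sqrt{|A|\,\|A\|}$. Summing over layers gives, on the whole disc and for every $n$,

$$
\begin{aligned}
&|A_{00}^{(n)}|\le|A|,\qquad
|A_{0\rm E}^{(n)}|,\ |A_{{\rm E}0}^{(n)}|\le3\kappa\sqrt{|A|\,\|A\|},\\
&|A_{\rm EE}^{(n)}|\le14\kappa^2\|A\|,\qquad
|\mathcal N^{(n)}|\le4\kappa^2 .
\end{aligned}\tag{25}
$$

### 4.5. Order of the error

We now need a TD counterpart of the order relations reviewed in [8]. To a term $z^kb_I^\dagger b_J$ assign the degree $d=(|I|+|J|)/2$ and the rank change $q=(|I|-|J|)/2$. Both $k$ and $q$ add in products. A commutator of even monomials contains at least one contraction, so its degree is at most $d_1+d_2-1$.

The condition $d\le k+1$ holds for $zW$ and is preserved by commutators. Equation (19) generates each order from lower orders by commutators, deletion of terms, scalar factors and time integration. By induction, every term of $x$, $\sigma$ and $\mathcal M'$ has

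$$
k\ge1,\qquad|q|\le d\le k+1\le2k. \tag{26}
$$

Terms of $\mathcal M'$ contain both creators and annihilators, so they satisfy the stronger bound $|q|\le d-1\le k$. Similarly, terms of $\tilde A$ have $d\le k+a$, and terms of $\tilde B$ and $\widetilde{B^\dagger}$ have $d\le k+m$.

We pass from rank $n$ to full rank in two steps.

*First, replace $x$ and $\sigma$ by their full-rank values, keeping $P$.* Let $\mathcal J$ be the span of the terms with $2k+|q|\ge3n+1$. This space is preserved under multiplication by terms with $|q|\le2k$.

An omitted amplitude has $|q|\ge n+1$ and, by (26), $k\ge n$. It therefore lies in $\mathcal J$. For the retained amplitudes, subtract the two versions of (19). Every source term contains a factor $zW$ and an amplitude difference of lower order. Induction on $k$ shows that the changes in $x$, then in $\sigma$, and then in $\mathcal M'$ all lie in $\mathcal J$.

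Expand $r$ and $l$ in Dyson series in $\mathcal M'$. Each term in the change of (9) is the reference average of a product containing:

- one factor from $\mathcal J$, with order $k_1$ and rank change $q_1$;
- other amplitudes and interactions, of total order $k_2$, which change the rank by at most $2k_2$;
- at most one term of $A$, which changes it by at most $a$;
- at most one term each of $B$ and $B^\dagger$, of total order $k_B$.

The last two factors change the rank in opposite directions, so their net change is at most $m+k_B$. The projector $P$ and the propagator of $F$ conserve the rank. The total change must vanish, and hence $|q_1|\le2k_2+a+m+k_B$. The total order $k=k_1+k_2+k_B$ then obeys

$$
3n+1\le2k_1+|q_1|\le2k+a+m .
$$

This gives the first entry of (16).

*Second, remove the upper rank limit from $P$.* Each new Dyson term passes through a determinant of rank at least $n+1$. On either side, a term of order $k$ in the initial vector has rank at most $m+k$. Each further order of $\mathcal M'$ or $\tilde A$ changes the rank by at most one, and $A$ itself supplies at most $a$ steps. Reaching rank $n+1$ from both sides thus requires total order at least $2(n+1-m)-a$. This gives the second entry of (16).

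Each difference between a rank-$n$ quantity and its full-rank value therefore has a zero of order at least $\nu$ at $z=0$. On $|z|<1/\rho$ it is analytic and bounded by twice the corresponding constant in (25). The Schwarz lemma supplies the factor $\rho^\nu$ at $z=1$, where the full-rank value is exact. This proves (17).

## 5. Approximate scheme with sixth-power cost

The complete CSR equations are more expensive than SR theory at the same rank. For $n=2$, a singly exciting $B$ and a one-body $A$, the expensive terms can be omitted without weakening (17).

We retain the TD CCSD equation for $x$ and make the replacement

$$
e^\sigma\bar W^\circ e^{-\sigma}\ \longrightarrow\ W^\circ+[W,x]^\circ+[\sigma,W^\circ] \tag{27}
$$

in $G$. In $\tilde A$, $\tilde B$ and $\widetilde{B^\dagger}$ we retain terms of total degree at most two in the amplitudes.

All retained terms are nested commutators, so the separability proof and equation (11) are unchanged. The estimates in section 4 add the absolute values of individual contractions, so they survive the deletion of terms. Every deleted term is $O(z^3)$. Hence (17) holds with the same constants and $\nu=3$.

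Each required contraction involves at most four tensors with four indices, counting the output as one of them. Two-index tensors can be absorbed first at cost $O(K^5)$. Among the remaining tensors, the four indices of each are distributed over at most three partners, so some pair shares at least two. With four tensors the complementary pair shares equally many, and with three tensors every pair shares two. We can thus always choose a pair that excludes the output. Contracting it costs $O(K^6)$ and leaves at most four indices.

One evaluation of the equations of motion or of an observable therefore costs $O(K^6)$, as in SR theory at the CCSD level.

## 6. Discussion

Equation (17) makes size-extensivity quantitative for interacting systems. At fixed $\rho$ and $\kappa$, an accuracy $\delta$ on each of the three natural scales is reached at rank $n=O(\log(1/\delta))$, independently of $K$. Equation (13) shows that the SR prescription of [15] admits no such bound at any rank, even at $t=0$.

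The exponent $\nu=3$ at the singles-and-doubles level is attained. In model (12) the exact evolution obeys

$$
(i\partial_t-\omega)\langle\tau_n^\dagger\rangle=g\,\langle\Psi|v,n\rangle\langle u,n|\Psi\rangle .
$$

The right-hand side begins with $g(gt)^{2n-2}/\{2[(n-1)!]^2\}$, while rank-$n$ CSR theory gives $\langle\tau_n^\dagger\rangle=0$. The error is of order $g^{2n-1}$, which matches (16) for $n=1$ and $n=2$. We do not claim sharpness at higher ranks.

The restriction $t=O(1/\epsilon)$ cannot be removed for any theory built on the standard amplitudes $x(t)$. A two-level system driven resonantly by $v(e^{-i\omega t}\tau+{\rm H.c.})$ has $\epsilon=2v$ and $|x|=|\tan vt|$. The amplitude diverges at $t=\pi/\epsilon$.

The numerical constant in (14) is not optimized and is too large to certify a typical molecular calculation. A size-independent $\epsilon$ also requires summable interactions, which excludes unscreened Coulomb tails in the infinite-size limit. Exactness, separability and the absence of resonant denominators do not depend on these assumptions. The bound applies to the initial conditions (8). A bound for propagation from individual approximate eigenvectors would need additional information on level spacings.

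Truncated CSR theory remains non-Hermitian. Its averages can have imaginary parts, which (17) controls in its range of validity. Unlike SR theory, it is not derived from an action, so exact energy conservation after a pulse is not guaranteed. Its excitation energies also differ in general from those of EOM-CC. We have not tested it numerically.

## 7. Conclusion

A time-dependent exponential de-excitation removes the resonant response vector from SR theory. The resulting formula propagates general superpositions, is exact at full rank, and is separable under driving at every rank. For gapped, weakly interacting systems and times of the order of the inverse interaction strength, it converges geometrically. The errors of the background, the coherence and the excitation signal each have the correct dependence on system size. At the singles-and-doubles level this guarantee is available at sixth-power cost. Time-dependent orbitals and long-range interactions are natural directions for further work.

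## References

[1] B. Sverdrup Ofstad et al., *WIREs Comput. Mol. Sci.* **13**, e1666 (2023).

[2] J. F. Stanton and R. J. Bartlett, *J. Chem. Phys.* **98**, 7029 (1993).

[3] H. Koch, R. Kobayashi, A. Sánchez de Merás and P. Jørgensen, *J. Chem. Phys.* **100**, 4393 (1994).

[4] A. S. Skeidsvoll and H. Koch, "Comparing real-time coupled cluster methods through simulation of collective Rabi oscillations", arXiv:2301.05546.

[5] H. Koch and P. Jørgensen, *J. Chem. Phys.* **93**, 3333 (1990).

[6] S. M. Parker, S. Roy and F. Furche, *J. Chem. Phys.* **145**, 134105 (2016).

[7] K. D. Nanda, A. I. Krylov and J. Gauss, *J. Chem. Phys.* **149**, 141101 (2018).

[8] J. Schirmer and F. Mertins, "Review of biorthogonal coupled cluster representations for electronic excitation", arXiv:0906.5513.

[9] J. Schirmer and A. B. Trofimov, *J. Chem. Phys.* **120**, 11449 (2004).

[10] A. M. Tucholska, M. Lesiuk and R. Moszynski, *J. Chem. Phys.* **146**, 034108 (2017).

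[11] J. Gauss, "Equation-of-motion coupled-cluster theory revisited: Size-extensive computation of properties and transition moments", Sanibel Symposium abstract (2015).

[12] J. Arponen, *Ann. Phys.* **151**, 311 (1983).

[13] B. Datta, D. Mukhopadhyay and D. Mukherjee, *Phys. Rev. A* **47**, 3632 (1993).

[14] M. A. Mosquera, "Excited-state response theory within the context of the coupled-cluster formalism", arXiv:2209.13612.

[15] M. A. Mosquera, "Second response theory: A theoretical formalism for the propagation of quantum superpositions", arXiv:2306.07924.

[16] M. A. Mosquera, "Time-dependent coupled-cluster theory of multireference systems", arXiv:2505.04716.

[17] M. A. Mosquera, "Observables and anti-Hermitian generators in time-dependent unitary coupled cluster theory", arXiv:2608.20194.

[18] "Mathematical coupled cluster theory: Abstract formulation of coupled cluster methods in a bivariational setting", arXiv:2612.32179.

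[19] J. R. Kirkwood and L. E. Thomas, *Commun. Math. Phys.* **88**, 569 (1983); N. Datta and T. Kennedy, *J. Stat. Phys.* **108**, 373 (2002).

[20] D. A. Yarotsky, *J. Math. Phys.* **45**, 2134 (2004); S. Bravyi, D. DiVincenzo and D. Loss, *Commun. Math. Phys.* **284**, 481 (2008).

[21] G. Facelli, H. Fawzi and O. Fawzi, "Fast convergence of Majorana Propagation for weakly interacting fermions", arXiv:2601.05226.

[22] L. Nirenberg, *J. Differential Geom.* **6**, 561 (1972).
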